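\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rc}{\mathfrak c}
\newcommand{\bx}{\mathbf x}
\newcommand{\den}{\operatorname{den}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\title{S\'ark\"ozy's theorem for sums of two squares\\ beyond the large sieve}
\author{Claude}
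\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a set $A\subseteq[N]$ in which no two distinct elements differ
by a sum of two squares has size $|A|\ll_\eps N^{13/20+\eps}$. Fan and Lott
obtained the exponent $7/8$, and the large sieve and its higher moments meet a
barrier at $2/3$. We also raise the exponent in the van der Corput theorem of
Fan and Lott from $1/8$ to $1/5$, and we show that it cannot exceed $2/5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be the set of positive integers of the form $x^2+y^2$ with
$x,y\in\Z$, and put $S_N=S\cap[1,N]$. The main theorem of this paper bounds
sets whose differences avoid $S$.

\begin{theorem}[S\'ark\"ozy-type theorem]\label{thm:main}
Let $\eps>0$. If $A\subseteq\{1,\dots,N\}$ and $(A-A)\cap S_N=\varnothing$,
then
\[
 |A|\ll_\eps N^{13/20+\eps}.
\]
\end{theorem}

Let $\delta(N)$ be the least $\delta$ for which there are $c_d\ge0$ with
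$\sum_{d\in S_N}c_d=1$ and $\Re\sum_{d\in S_N}c_de(d\theta)\ge-\delta$ for
all real $\theta$. We bound this quantity from both sides.

\begin{theorem}[The van der Corput constant]\label{thm:vdc}
For every $\eps>0$,
\[
 N^{-2/5-\eps}\ll_\eps\delta(N)\ll_\eps N^{-1/5+\eps}.
\]
\end{theorem}

Rice \cite{Rice} proved $|A|\ll N\exp(-c\sqrt{\log N})$ for the sets in
Theorem \ref{thm:main}. Fan and Lott \cite{FL} proved
$\delta(N)\ll_\eps N^{-1/8+\eps}$ and deduced $|A|\ll_\eps N^{7/8+\eps}$ from
the inequality $|A|\ll N\delta(N)$. A preprint of OpenAI \cite{OAI} gives a
power saving for square differences, with a very small exponent. In the other
direction, Younis \cite{Younis} constructed examples with $|A|\gg N^{1/2}$.
It is natural to conjecture that $1/2$ is the true exponent, and we do not
prove this. Theorem \ref{thm:vdc} disproves the stronger guess
$\delta(N)=N^{-1/2+o(1)}$, and it shows that $|A|\ll N\delta(N)$ can never
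give an exponent below $3/5$.

The obstacle to Theorem \ref{thm:main} is that $A$ might be badly distributed
modulo many $q$ of some size $Q$. The large sieve excludes this when $|A|$ is
well above $N/Q$. For $Q\ge N^{1/4}$, its fourth moment version does so when
$|A|$ is well above $Q^2$. Both thresholds equal $N^{2/3}$ when $Q=N^{1/3}$.
We pass this point by two arguments. If the bias comes from about $Q$ large
Fourier coefficients, then many Farey fractions have few approximate
differences. We rule this out with the determinant method of Bombieri--Pila
\cite{BP} and Heath-Brown \cite{HB}. If the bias comes from many small
coefficients, we restrict $A$ to progressions of small prime modulus, and
compare their triple correlations by the Cauchy--Schwarz inequality. The use
of primes here recalls K\'atai \cite{Katai}. The barrier itself is analogous
to the one that Guth and Maynard \cite{GM} passed for Dirichlet polynomials.
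Away from the barrier we use sums of rationals, as in Bloom--Maynard
\cite{BM} and Green--Sawhney \cite{GS}.

Moduli of size $N^{o(1)}$ need separate treatment, and for them we follow the
plan of \cite{OAI}. Truncated Fourier lifts, a reflection-positive seminorm,
its comparison across scales, and inclusion--exclusion over exceptional
primes all appear there. We use a different kernel, which is bounded, so this
step costs nothing in our exponent. No result of \cite{OAI} is assumed.

\section{Notation}

\begin{itemize}[leftmargin=*]
\item We put $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and
$\|t\|$ is the distance from $t$ to $\Z$. For $f$ on $\Z$ we put
$\widehat f(\theta)=\sum_nf(n)e(-n\theta)$.

\item The reduced denominator of a rational $\xi$ is $\den\xi$. A star
restricts a sum to reduced residues. The Ramanujan sum $\rc_q(n)$ satisfies
$|\rc_q(n)|\le(q,n)$ and $\sum_{q\mid d}\rc_q(n)=d\,1_{d\mid n}$. The
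nonprincipal character modulo $4$ is $\chi$, and $\tau$ is the divisor
function.

\item The integer $N$ tends to infinity along a sequence, and we pass to
subsequences freely. We write $X\lesssim Y$ for $|X|\le N^{o(1)}Y$, uniformly
in everything except fixed parameters such as $\eps$. We write $X\approx Y$
for $X\lesssim Y\lesssim X$. Thus $\tau(n)\lesssim1$ for $1\le n\le N^{O(1)}$.

\item The large sieve \cite{Mont} states that, for $\eta$-separated points
$\xi\in\T$ and an interval $\cI$,
\[
 \sum_{n\in\cI}\Big|\sum_\xi u(\xi)e(n\xi)\Big|^2
 \ll(|\cI|+\eta^{-1})\|u\|_2^2 .
\]
We also use its dual form.

\item We put $W(n)=\max(0,2-|n|/N)$. Then $W\ge1$ on $[N]$,
$\widehat W\ge0$, and $\int_\T\widehat W=2$.

\item We call a real symmetric matrix \emph{positive} if it is positive
semidefinite. Entrywise products of positive matrices are positive.
\end{itemize}

\section{Extremal sets}

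Call $A\subseteq\Z$ \emph{free} if $(A-A)\cap S=\varnothing$. Let $D(N)$ be
the largest size of a free subset of $[N]$, and put
$\alpha=\limsup\log D(N)/\log N$. Until the appendix we assume, for a
contradiction, that
\[
 \alpha>13/20 .
\]
A sequence of free sets $A\subseteq[N]$ is \emph{extremal} if
$|A|\approx N^\alpha$.

The set $S$ is closed under multiplication. So if $A$ is free and $s\in S$,
then $\{m:t+sm\in A\}$ is free. Splitting a class modulo $g$ into $g$ classes
modulo $g^2$, we find for extremal $A$ that
\begin{equation}\label{eq:spread}
 |A\cap(b+g\Z)|\lesssim g(N/g^2)^\alpha\lesssim g^{-3/10}|A|
 \qquad(g\ll\sqrt N).
\end{equation}

The next lemma is an argument of Hal\'asz--Montgomery type.

\begin{lemma}\label{lem:HM}
Let $f$ be supported on a set $E$ of integers of size $N^{O(1)}$, and let $u$
be supported on fractions in $\T$ of denominator at most $Q$. Then
\begin{align}
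 \sum_{q\le Q}\sum_{a\bmod q}|\widehat f(a/q)|^2
 &\lesssim Q\|f\|_1^2+Q^2\|f\|_2^2,\label{eq:HM}\\
 \sum_{n\in E}\Big|\sum_\xi u(\xi)e(n\xi)\Big|^2
 &\lesssim(Q|E|+Q^2)\|u\|_2^2.\label{eq:HMdual}
\end{align}
If $A$ is extremal, $|f|\le1_A$, $\theta\in\T$ and $g\le Q\ll\sqrt N$, then
\begin{equation}\label{eq:HMspread}
 \sum_{q\le Q,\ g\mid q}\ \sum_{a\bmod q}|\widehat f(\theta+a/q)|^2
 \lesssim Qg^{-3/10}|A|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The sum over $a$ is at most $q\sum_{q\mid n-n'}|f(n)f(n')|$. A pair with
$n\ne n'$ is counted for $\lesssim1$ values of $q$. This gives \eqref{eq:HM},
and with \eqref{eq:spread} it gives \eqref{eq:HMspread}. Since
$\|f\|_1^2\le|E|\|f\|_2^2$, duality gives \eqref{eq:HMdual}.
\end{proof}

Our main estimate gains a power of $N$ over \eqref{eq:HM}. Its proof occupies
Sections \ref{sec:moments}--\ref{sec:finish}.

\begin{theorem}\label{thm:decay}
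Let $A$ be extremal and $\eps>0$. There is $c=c(\eps)>0$ such that, for all
large $N$ in the sequence and all complex $f$ with $|f|\le1_A$,
\[
 \sum_{N^\eps<q\le\sqrt N}\frac1q\starsum_{a\bmod q}|\widehat f(a/q)|^2
 \le N^{-2c}|A|^2 .
\]
\end{theorem}

\section{Small moduli}\label{sec:small}

In this section we deduce Theorem \ref{thm:main} from Theorem
\ref{thm:decay}. Put $V=N^{1/100}$ and $c_0=\min(c(1/200),1/200)$.

\subsection{A kernel on the cube}

Let $\cQ=\{0,1\}^6$ and $B=3^5$. A \emph{face} is a subset of $\cQ$ obtained
by fixing some coordinates, possibly none or all. Put $w(\varnothing)=1$, put
$w(U)=B^{|U|-1}$ for faces $U$, and put $w(U)=0$ otherwise. For a tuple
$\bx=(x_\omega)$ indexed by a face, define
\[
 \kappa(\bx)=\prod_bw(\{\omega:x_\omega=b\}).
\]
This is bounded, depends only on which entries are equal, and is $1$ when all
entries are distinct.

\begin{lemma}\label{lem:kernel}
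Cut a face into two parallel halves, identify the halves, and write a tuple
as $(\bx,\bx')$. Then the matrix $\kappa(\bx,\bx')-\kappa(\bx)\kappa(\bx')$
is positive.
\end{lemma}

\begin{proof}
Fix $b$, and let $U,U'$ be its level sets in the two halves. The difference
$w(U\sqcup U')-w(U)w(U')$ vanishes unless both are faces. For two faces it
equals $w(U)w(U')(B1_{U=U'}-1)$. A half has at most $B$ faces, so this matrix
is positive. Now take the entrywise product over $b$.
\end{proof}

\subsection{Cells and cliques}

For each $j\ge0$ there is a sequence $\mathbf m_j$ of at least $(3/2)^{j-2}$
integers in which any term minus any earlier term has the form $2^km$, with
$k\le j-2$ and $m\equiv1\pmod4$. For $j\le2$ one term suffices. For $j\ge3$,
concatenate $8\mathbf m_{j-3}$, $1+4\mathbf m_{j-2}$ and
$2+8\mathbf m_{j-3}$, and use $\frac32+2\ge(\frac32)^3$.

Let $\ell_0$ and $j$ be large constants. Let $m_1,\dots,m_r$ be the first
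$r=\lceil(3/2)^{j-2}\rceil$ terms of $\mathbf m_j$. A prime $\ell\le V$ is
\emph{small} if $\ell\le\ell_0$, and \emph{large} otherwise. To each we
attach a set $X_\ell$ of \emph{cells} and a random subset $\cC_\ell$, called
a \emph{clique}. The clique contains each cell with the same probability
$\rho_\ell$.
\begin{itemize}[leftmargin=*]
\item For large $\ell$, let $\cC_\ell=X_\ell=\Z/\ell\Z$, so $\rho_\ell=1$.
\item For small odd $\ell$, let $X_\ell=\Z/\ell^{2j}\Z$. Let $\cC_\ell$ be
the image of $\{\sum_{i<j}d_i\ell^{2i}:0\le d_i<\ell\}$ under a uniformly
random invertible affine map, so $\rho_\ell=\ell^{-j}$. Distinct members of a
clique have a difference of even valuation.
\item Let $X_2=\Z/2^j\Z\times[r]$ and $\cC_2=\{(um_i+t,i):i\in[r]\}$. Here
$u,t$ are uniform modulo $2^j$ subject to $u\equiv1\pmod4$, so
$\rho_2=2^{-j}$.
\end{itemize}
Put $\theta_\ell=\ell^{-3/10}$ for large $\ell$, and
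$\theta_\ell=|X_\ell|^{-13/20}$ for small $\ell$. In the three cases,
$|X_\ell|(\theta_\ell/\rho_\ell)^{64}$ is at most $\ell^{-18}$,
$\ell^{-17j}$ and $O((2^{64}3^{-40.6})^j)$. Since $2^{64}<3^{40.6}$, we can
fix $\ell_0$ and then $j$ so that
\begin{equation}\label{eq:choice}
 \prod_\ell\big(1+|X_\ell|(B\theta_\ell/\rho_\ell)^{64}\big)\le1+4^{-64}.
\end{equation}

For $\bx\in X_\ell^{\cQ}$ define
\[
 K_\ell(\bx)=\rho_\ell^{-64}\,
 \mathbb P(x_\omega\in\cC_\ell\text{ for all }\omega)\,\kappa(\bx).
\]
On constant tuples this equals $(B/\rho_\ell)^{63}$. Let $K_\ell^\circ$ be
zero on constant tuples and equal to $K_\ell$ elsewhere. The only face
containing the opposite vertices $\mathbf0$ and $\mathbf1$ is $\cQ$. So
$K^\circ_\ell(\bx)=0$ unless $x_{\mathbf0}$ and $x_{\mathbf1}$ are distinct
members of a clique.

For real functions $g_\omega$ on $X=\prod_\ell X_\ell$, put
\[
 \Lambda((g_\omega))=\sum_{\bx\in X^{\cQ}}\prod_\ell K_\ell(\bx_\ell)
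 \prod_\omega g_\omega(x_\omega),\qquad
 \|g\|_\square=\Lambda(g,\dots,g)^{1/64}.
\]
Define $\Lambda^\circ$ in the same way from the $K_\ell^\circ$. We use the
same notation on the product over any subset of the primes.

\begin{lemma}\label{lem:norm}
The quantity $\|\cdot\|_\square$ is a seminorm, and summing $g$ over one
coordinate $X_\ell$ does not increase it. In particular
$\|g\|_\square\ge|\sum_xg(x)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kernel}, the kernel of $\Lambda$ is a positive matrix
across each of the six cuts of $\cQ$. As for the Gowers norms, applying
Cauchy--Schwarz across each cut gives
$|\Lambda((g_\omega))|\le\prod_\omega\|g_\omega\|_\square$. Expanding
$\|g+g'\|_\square^{64}$ gives the triangle inequality.

For $0\le i\le6$, let $\kappa_i$ be the product of the kernels $\kappa$ on
the $2^i$ faces obtained by fixing the first $i$ coordinates. Then
$\kappa_0=\kappa$, $\kappa_6=1$, and $\kappa_{i-1}-\kappa_i$ is positive
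across the $i$th cut. So replacing $\kappa$ by $1$ in $K_\ell$ does not
increase $\Lambda(g,\dots,g)$. The result is
$\mathbb E\|g_{\cC}\|_\square^{64}$, where $g_\cC$ is $\rho_\ell^{-1}$ times
the sum of $g$ over $x_\ell\in\cC_\ell$. By convexity this is at least
$\|\mathbb Eg_\cC\|_\square^{64}$, as required.
\end{proof}

\subsection{Lifting sets of integers}

Write a point of $X$ as $(y,x)$, separating the small and the large primes.
For $q$ a product of distinct large primes, put
$\widehat g(y,a/q)=\sum_xg(y,x)e(-ax/q)$, and set
\[
 \|g\|_*^2=\sum_y\sum_q\frac1q\starsum_{a\bmod q}|\widehat g(y,a/q)|^2.
\]
We say that $g$ has \emph{level} $V$ if the terms with $q>V$ vanish.

\begin{lemma}\label{lem:multi}
For functions $g_\omega$ of level $V$, both $\Lambda((g_\omega))$ and
$\Lambda^\circ((g_\omega))$ are $\lesssim\prod_\omega\|g_\omega\|_*$.
\end{lemma}

\begin{proof}
If every summation variable occurs in at least two of the functions
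$F_\omega$, then
\begin{equation}\label{eq:holder}
 \Big|\sum\prod_\omega F_\omega\Big|\le\prod_\omega\|F_\omega\|_2 .
\end{equation}
This follows from H\"older's inequality in one variable at a time, since
$\|\cdot\|_p\le\|\cdot\|_2$ for $p\ge2$.

There are $O(1)$ choices for the small coordinates, so fix them. Decompose
$g_\omega$ according to the denominator $q$. The $q$th part is a function
$g_{\omega,q}$ on $\Z/q\Z$ times the uniform probability measure on the other
coordinates. The function $g_{\omega,q}$ sums to zero in each prime
coordinate, and $\sum_q\|g_{\omega,q}\|_2^2\le\|g_\omega\|_*^2$.

Fix denominators $q_\omega\le V$, and let $U_\ell=\{\omega:\ell\mid
q_\omega\}$. Average the kernel at $\ell$ over the entries outside $U_\ell$.
If $U_\ell$ is empty, the result is $1+O(1/\ell)$. Otherwise it is a linear
combination, with bounded coefficients, of the indicators that $\bx_\ell$ is
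constant on each block of a partition of $U_\ell$. Partitions with a
singleton block contribute zero. By \eqref{eq:holder}, the tuple $(q_\omega)$
contributes $\lesssim\prod_\omega\|g_{\omega,q_\omega}\|_2$, and it
contributes nothing if some $|U_\ell|=1$. In the remaining tuples write
$q_\omega=\prod_{U\ni\omega}q_U$, where $|U|\ge2$ and $q_U$ is the product of
the $\ell$ with $U_\ell=U$. Apply \eqref{eq:holder} in the variables $q_U$,
and then the divisor bound.
\end{proof}

A \emph{configuration} is a free set $A$ together with a half-open real
interval $\cI\supseteq A$. Cut $\cI$ into $r$ equal parts, numbered from left
to right. Each integer in $\cI$ determines a point of $X$ through its
residues and its part. For real $f$ on $\cI\cap\Z$ and $U\le V$, define
$\pi_Uf$ by pushing $f$ forward to $X$ and deleting the Fourier coefficients
with $q>U$. By \eqref{eq:HM},
\begin{equation}\label{eq:lift}
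 \|\pi_Uf\|_*\lesssim\|f\|_1+V^{1/2}\|f\|_2 .
\end{equation}

Among configurations with $\sqrt N\le|\cI|\le N$, choose one for which
$\|\pi_V1_A\|_\square/|\cI|^{13/20}$ is at least half of its supremum. Along
a sequence with $D(N)\approx N^\alpha$, the supremum is
$\gtrsim N^{\alpha-13/20}$ by Lemma \ref{lem:norm}. On the other hand, Lemma
\ref{lem:multi} and \eqref{eq:lift} give
$\|\pi_V1_A\|_\square\lesssim|A|+V\lesssim|\cI|^\alpha$. Hence
$|\cI|\approx N$ and $|A|\approx N^\alpha$. Integer translations preserve the
seminorm, so we may take $A\subseteq[N]$. Then $A$ is extremal. We fix this
$A$ for the rest of the section, and put $g=\pi_V1_A$.

Let $I$ be a set of primes $\ell\le V$, and let $d$ be the product of its
large members. For $b\in\prod_{\ell\in I}X_\ell$, let $g|_b$ be $g$ with
these coordinates fixed at $b$, and let $A_b$ be the part of $A$ lying over
$b$. In the next lemma, lifts are taken to the primes outside $I$.

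\begin{lemma}\label{lem:restrict}
We have $\|g|_b\|_*\lesssim d^{-1/4}|A|$. If $d\le\sqrt V$, then
$\|g|_b-\pi_V1_{A_b}\|_*\lesssim N^{-c_0}|A|$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of the part of $A$ that agrees with $b$ at the small
primes of $I$. Fourier inversion modulo $d$ gives
\[
 g|_b=\frac1d\sum_{k\mid d,\ k\le V}\pi_{V/k}\big(f\,\rc_k(\cdot-b)\big).
\]
By \eqref{eq:spread} and \eqref{eq:lift}, the $k$th summand has norm
$\lesssim k^{7/10}|A|$. This proves the first claim. If $d\le\sqrt V$, then
replacing each $V/k$ by $V$ turns the right side into $\pi_V1_{A_b}$. Theorem
\ref{thm:decay} bounds the change, since $|\rc_k|\le d$.
\end{proof}

\begin{proposition}\label{prop:lower}
For large $N$ we have $\Lambda^\circ(g,\dots,g)\ge\frac12|A|^{64}$.
\end{proposition}

\begin{proof}
By inclusion--exclusion,
\[
 \Lambda^\circ(g,\dots,g)=\sum_I(-1)^{|I|}\prod_{\ell\in I}(B/\rho_\ell)^{63}
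 \sum_b\|g|_b\|_\square^{64}.
\]
The terms with $d>N^{c_0}$ contribute $o(|A|^{64})$, by Lemmas
\ref{lem:multi} and \ref{lem:restrict}.

Let $d\le N^{c_0}$. Let $s\in S$ be $d^2$ times the product of the moduli
$2^j$ or $\ell^{2j}$ at the small primes of $I$. Then $A_b$ lies in $d$
classes $t$ modulo $s$. The map $n\mapsto(n-t)/s$ turns each piece into a
configuration of length
\[
 |\cI|\,d^{-2}\prod_{\ell\in I,\ \ell\le\ell_0}|X_\ell|^{-1}\ge\sqrt N .
\]
Here we rescale one of the $r$ parts of $\cI$ if $2\in I$, and all of $\cI$
otherwise. At each prime outside $I$ this map permutes the cells affinely and
preserves $K_\ell$; note that $s\equiv1\pmod4$ if $2\notin I$. So Lemma
\ref{lem:norm} and the choice of $A$ give
$\|\pi_V1_{A_b}\|_\square\le2\|g\|_\square\prod_{\ell\in I}\theta_\ell$.
Since $\|g\|_\square\ge|A|$, Lemmas \ref{lem:multi} and \ref{lem:restrict}
give $\|g|_b\|_\square\le3\|g\|_\square\prod_{\ell\in I}\theta_\ell$. By
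\eqref{eq:choice}, the nonempty $I$ in this range contribute at most
$(3/4)^{64}\|g\|_\square^{64}$ in absolute value. The empty set contributes
$\|g\|_\square^{64}$.
\end{proof}

\subsection{Using the forbidden differences}

\begin{lemma}\label{lem:pairs}
There is $c_1>0$ with the following property. Let $P\le N$ be even, and let
$s\in S$ be bounded and composed of primes dividing $P$. Let
$A_1,A_2\subseteq A$. Suppose that, for all $a_1\in A_1$ and $a_2\in A_2$,
the number $(a_1-a_2)/s$ is a positive integer, is $1$ modulo $4$, and is
coprime to $P$. Put $\cB(q)=\sum_{a_1,a_2}\rc_q(a_1-a_2)$. Then
\[
 \sum_{q\le V,\ (q,P)=1}\frac{\mu(q)}{\varphi(q)}\cB(q)\lesssim N^{-c_1}|A|^2 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Theorem \ref{thm:decay},
\begin{equation}\label{eq:Btail}
 \sum_{N^\eps<q\le\sqrt N}|\cB(q)|/q\le N^{-2c(\eps)}|A|^2 .
\end{equation}
The same holds if $1_{A_1}$ and $1_{A_2}$ are multiplied by functions of
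modulus at most $1$.

Let $k\le\sqrt V$ be squarefree and coprime to $P$, and let $n=a_1-a_2$ be
coprime to $k$. Since $n/s\notin S$, we have $\sum_{m\mid n/s}\chi(m)=0$.
Complementary divisors of $n/s$ have the same value of $\chi$, and $n/s$ is
not a square. Therefore
\[
 0=\sum_{\substack{m\mid n,\ m<\sqrt{n/s}\\(m,kP)=1}}\chi(m)
 =\sum_{(q,kP)=1}\frac{\chi(q)}q\rc_q(n)
 \sum_{\substack{m<\sqrt{n/s}/q\\(m,kP)=1}}\frac{\chi(m)}m .
\]
Sum this over the pairs with $(n,k)=1$. For $q>V$, split $A_1$ and $A_2$ into
classes modulo $k$. Detect the condition $sq^2m^2<n\le N$ by a Fourier
integral, whose kernel is $O(\min(N,\|\beta\|^{-1}))$ uniformly in $q,m$.
Then \eqref{eq:Btail} shows that these terms are $\lesssim k^2N^{-c_0}|A|^2$.

For $q\le V$, the inner sum is $L+O(\tau(kP)q/\sqrt n)$, where
$L=\frac\pi4\prod_{p\mid kP}(1-\chi(p)/p)\gtrsim1$. The errors total
$\lesssim V\sqrt N|A|$. Now insert
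\[
 1_{(n,k)=1}=\frac{\varphi(k)}k\sum_{q'\mid k}
 \frac{\mu(q')}{\varphi(q')}\rc_{q'}(n),
\]
and discard the terms with $qq'>V$ by \eqref{eq:Btail}. We obtain
\begin{equation}\label{eq:lambdak}
 \sum_{q\le V,\ (q,P)=1}\lambda_k(q)\cB(q)\lesssim k^2N^{-c_0}|A|^2 .
\end{equation}
Here $\lambda_k$ is multiplicative. It equals $\mu(q)/\varphi(q)$ on powers
of primes dividing $k$, and $\chi(q)/q$ on other prime powers.

Put $\lambda_k^*=\sum_{k'\mid k}\mu(k/k')\lambda_{k'}$. Then
$\lambda^*_k(q)=0$ unless $k\mid q$, and the sum of $\lambda_k^*(q)$ over
squarefree $k\mid q$ is $\mu(q)/\varphi(q)$. Use \eqref{eq:lambdak} for
$k\le N^{c_0/4}$. The other $k$ occur only for $q>N^{c_0/4}$, with total
weight $\lesssim1/q$, so \eqref{eq:Btail} handles them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem
\ref{thm:decay}]
Let $\eps>0$ be small in terms of $c_0$ and $c_1$. In
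$\Lambda^\circ(g,\dots,g)$, replace $g$ by $g_0=\pi_{N^\eps}1_A$ at the $62$
vertices other than $\mathbf0$ and $\mathbf1$. By Lemma \ref{lem:multi} and
Theorem \ref{thm:decay}, the change is $o(|A|^{64})$.

The function $g_0$ is a linear combination of uniform probability measures on
sets $\{y\}\times\{x\equiv a\bmod q\}$ with $q\le N^\eps$. The coefficients
have total absolute value $O(N^{2\eps}|A|)$. Choose one such measure at each
of the $62$ vertices, and let $d\le N^{62\eps}$ be the least common multiple
of their moduli. Let $I$ consist of the small primes and the primes dividing
$d$. At a prime $\ell\notin I$, averaging $K_\ell^\circ$ over these vertices
gives, by symmetry, a constant $1+O(1/\ell)$ times
\[
 \frac\ell{\ell-1}1_{x_{\mathbf0}\ne x_{\mathbf1}}
 =1-\frac{\rc_\ell(x_{\mathbf0}-x_{\mathbf1})}{\ell-1}.
\]
Fix the coordinates $b,b'$ of $x_{\mathbf0},x_{\mathbf1}$ at the primes of
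$I$. We may assume that at each of these primes they are distinct members of
a clique. By Lemma \ref{lem:restrict}, the sum over the remaining coordinates
is, up to an error $\lesssim N^{-c_0}|A|^2$, the sum in Lemma \ref{lem:pairs}
for $A_b$, $A_{b'}$ and $P=\prod_{\ell\in I}\ell$.

Order $b,b'$ so that $b$ has the later part of $\cI$. All differences between
$A_b$ and $A_{b'}$ are then positive, coprime to $d$, and have odd part $1$
modulo $4$. Their valuation at each small prime is fixed and bounded, and it
is even at the odd ones. So Lemma \ref{lem:pairs} applies. Summing over all
choices,
\[
 |\Lambda^\circ(g,\dots,g)|\le
 N^{O(\eps)-\min(c_0,c_1)}|A|^{64}+o(|A|^{64})=o(|A|^{64}).
\]
This contradicts Proposition \ref{prop:lower}. Hence $\alpha\le13/20$.
\end{proof}

\section{Moments}\label{sec:moments}

In this section and the next two, suppose that Theorem \ref{thm:decay} fails
for some extremal $A$. Passing to a subsequence and decomposing dyadically,
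we find $|f|\le1_A$, parameters
\[
 Q=N^{\sigma+o(1)},\qquad T=N^{t+o(1)},\qquad 0<\sigma\le\tfrac12,\quad t\ge0,
\]
with $Q\le\sqrt N$, and a subset $\Gamma$ of
$\cF=\{\xi\in\mathbb Q/\Z:Q<\den\xi\le2Q\}$, such that
\begin{equation}\label{eq:Gamma}
 |\Gamma|\approx QT,\qquad|\widehat f(\xi)|^2\asymp|A|^2/T\quad(\xi\in\Gamma).
\end{equation}
The upper bound for $|\Gamma|$ comes from \eqref{eq:HM}. Since
$|\cF|\ll Q^2$, we have $t\le\sigma$. Replacing $\Gamma$ by a subset of size
$\gtrsim|\Gamma|$ preserves \eqref{eq:Gamma}.

\begin{lemma}\label{lem:F}
There are $A'\subseteq A$ and $F(n)=\sum_{\xi\in\Gamma}u(\xi)e(n\xi)$ such
that $|A'|\approx|A|$, $\Re F\ge1$ on $A'$, and
$\|u\|_\infty^2\lesssim1/(Q^2T)$. In particular $\|u\|_2^2\lesssim1/Q$.
\end{lemma}

\begin{proof}
Start with $u=\widehat f/(Q|A|)$ on $\Gamma$. Then
$\sum_n\overline{f(n)}F(n)\gtrsim|A|$, while
$\sum_{n\in A}|F(n)|^2\lesssim|A|$ by \eqref{eq:HMdual}. So $|F|\gtrsim1$ at
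$\gtrsim|A|$ points of $A$. Restrict $\arg F$ to a quadrant and multiply $F$
by a suitable scalar.
\end{proof}

We shall majorize Fourier coefficients by those of
\[
 \cK(n)=\sum_{q\le2Q}\sum_{a\bmod q}e(an/q)=\sum_{q\le2Q}q\,1_{q\mid n}.
\]
Here $\cK(0)\ll Q^2$, and $\cK(n)\lesssim Q$ for $0<|n|\le2N$.

\begin{lemma}\label{lem:moment}
For each fixed $j\ge1$,
\[
 |A|\lesssim\sum_nW(n)|F(n)|^{2j}\lesssim QT^{j-1}+\frac N{QT^{j-1}}.
\]
Consequently $\sigma\le1-\alpha$, and either $t=0$ or $\sigma+t\ge\alpha$.
\end{lemma}

\begin{proof}
Put $\Phi(n)=\sum_{\xi\in\Gamma}e(n\xi)$ and $Z_j=\sum_nW|\Phi|^{2j}$. Since
$\widehat W\ge0$, the moment is at most $\|u\|_\infty^{2j}Z_j$. For the same
reason, replacing one factor $\Phi$ by $\cK$ does not decrease $Z_j$. So, for
$j\ge2$, separating $n=0$ and applying Cauchy--Schwarz gives
\[
 Z_j\lesssim Q^2|\Gamma|^{2j-1}+Q(Z_jZ_{j-1})^{1/2},
 \quad\text{and hence}\quad
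 Z_j\lesssim Q^2|\Gamma|^{2j-1}+Q^2Z_{j-1}.
\]
The large sieve gives $Z_1\ll N|\Gamma|$. As $Q\lesssim|\Gamma|$, induction
gives $Z_j\lesssim Q^2|\Gamma|^{2j-1}+NQ^{2j-2}|\Gamma|$. This is the stated
bound.

It follows that none of $\sigma,\sigma+t,\sigma+2t,\dots$ lies in
$(1-\alpha,\alpha)$. In particular $\sigma\le1-\alpha$. If $t>0$, the
sequence must jump over this interval, so $t\ge2\alpha-1$. Then
$\sigma+t\ge2t>1-\alpha$, which forces $\sigma+t\ge\alpha$.
\end{proof}

\section{Large Fourier coefficients}\label{sec:large}

Throughout this section $t=0$. Thus $|\Gamma|\approx Q$, and
$|\widehat f|\approx|A|$ on $\Gamma$. Let $r(\rho)$ count the pairs in
$\Gamma^2$ with difference $\rho$ modulo $1$.

\begin{lemma}\label{lem:count}
The following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item The number of $\xi\in\Gamma$ with $g\mid\den\xi$ is
$\lesssim Qg^{-3/10}$.
\item For rational $\theta$ and $1\le U\le\sqrt N$, the number of
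$\xi\in\Gamma$ with $\den(\xi-\theta)\le U$ is $\lesssim U$.
\item If $\den\rho=s$, then $r(\rho)\lesssim\min(Q^2/s,\ Qs^{-3/10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:HMspread}. For (iii), suppose
$\xi-\xi'=\rho$, with denominators $gd$ and $gd'$, where $(d,d')=1$. Then
$s=g_1dd'$ for some $g_1\mid g$. There are $\lesssim1$ choices of
$g_1,d,d'$; fix them. If $vd+v'd'=1$, then
$g\xi\equiv gv'd'\rho\pmod1$. So $\xi\in v'd'\rho+g^{-1}\Z$, where
$g_1\mid g$ and $g\le G=2Q/\sqrt{dd'}$. There are at most $G^2/g_1=4Q^2/s$
such points. By \eqref{eq:HMspread}, the number of them in $\Gamma$ is
$\lesssim Gg_1^{-3/10}\le2Qs^{-3/10}$.
\end{proof}

\begin{proposition}\label{prop:smallQ}
It is impossible that $t=0$ and $\sigma<\alpha/2$.
\end{proposition}

\begin{proof}
There is an integer $j$ with $1-\alpha<j\sigma<\alpha$. This is clear if
$\sigma<2\alpha-1$, and otherwise $j=2$ works. Put $h=1_{A'}F^{-j}$, so that
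$|h|\le1_A$ and $\sum hF^j=|A'|$. Expanding $F^j$, we find $\gtrsim Q^j$
tuples in $\Gamma^j$ with $|\widehat h(-\xi_1-\dots-\xi_j)|\gtrsim|A|$. Write
$q_i=\den\xi_i$, and fix a small $\eps>0$. By Lemma \ref{lem:count}(i), only
$\lesssim Q^jN^{-3\eps/10}$ tuples have $(q_i,q_k)>N^\eps$ for some $i\ne k$.
Discard these.

Put $g_i=\prod_{k\ne i}(q_i,q_k)\le N^{j\eps}$. If the sum of a tuple has
denominator $s$, then $q_i\mid sg_i$. So the sum determines the $q_i$ up to
$N^{O(\eps)}$ choices. Two tuples with the same sum and the same denominators
differ by an element of $g_i^{-1}\Z$ in the $i$th entry. Hence there are at
least $Q^jN^{-O(\eps)}$ distinct sums. Their denominators are at most
$(2Q)^j$, so the large sieve allows only $\lesssim(N+Q^{2j})/|A|$ of them.
For small $\eps$ this contradicts the choice of $j$.
\end{proof}

For the remaining $Q$ we need an algebraic input. Regard $\cF$ as a subset of
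$[0,1)$. For $(\xi_0,\dots,\xi_8)\in\cF^9$, write $y_i=\xi_i-\xi_0$ and
$\beta_i=\lfloor Ny_i\rfloor$ for $1\le i\le8$.

\begin{lemma}[Auxiliary polynomial]\label{lem:det}
For each $\beta\in\Z^8$ there is a nonzero $P_\beta\in\Z[Y_1,\dots,Y_8]$, of
bounded degree and with coefficients of size $N^{O(1)}$, such that
$P_\beta(y_1,\dots,y_8)=0$ for all tuples in $\cF^9$ with this $\beta$.
\end{lemma}

\begin{proof}
Consider the polynomials in $x_0,\dots,x_8$ of degree at most $2$ in each
variable. The homogeneous parts of degrees $0,\dots,9$ have dimensions
\[
 a_0,\dots,a_9=1,\ 9,\ 45,\ 156,\ 414,\ 882,\ 1554,\ 2304,\ 2907,\ 3139 .
\]
This space is the ninth tensor power of the three-dimensional irreducible
representation of $\mathfrak{sl}_2$, with lowering operator
$\sum_i\partial/\partial x_i$. So the kernel $\mathcal V$ of this operator
has dimension $a_k-a_{k-1}$ in each degree $k\le9$, where $a_{-1}=0$, and
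dimension zero in higher degrees. Its elements are polynomials in the
$x_i-x_0$. A homogeneous integral basis has $3139$ elements, and their
degrees sum to
\[
 9a_9-(a_0+\dots+a_8)=19979 .
\]

Evaluate this basis at any $3139$ tuples with the given $\beta$, and take the
determinant. Translation by $(0,\beta_1/N,\dots,\beta_8/N)$ acts unipotently
on $\mathcal V$. So the determinant is unchanged if each tuple is replaced by
$(0,y_1-\beta_1/N,\dots,y_8-\beta_8/N)$. It is therefore $O(N^{-19979})$. Its
denominator is at most $(2Q)^{18\cdot3139}=(2Q)^{56502}$. Since
$\sigma<7/20<19979/56502$, it vanishes for large $N$. Thus the evaluation
vectors lie in a hyperplane, and Cramer's rule gives $P_\beta$.
\end{proof}

\begin{proposition}\label{prop:det}
It is impossible that $t=0$ and $\sigma\ge\alpha/2$.
\end{proposition}

\begin{proof}
Put $H=N/|A|$ and fix a small $\eps>0$. Then $Q\lesssim H$,
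$H/Q\le N^{1/40}$ and $Q^2H\gtrsim N$. Expanding
$\sum_{n\in A}|F(n)|^2\gtrsim|A|$ gives $\gtrsim Q^2$ pairs in $\Gamma^2$
with $|\widehat{1_A}(\xi-\xi')|\gtrsim|A|$. By H\"older's inequality,
$\gtrsim Q^9$ tuples in $\Gamma^9$ have $|\widehat{1_A}(y_i)|\gtrsim|A|$ for
all $i$. By the large sieve, their $\beta_i$ lie in a fixed set of
$\lesssim H$ integers.

For each such tuple, let $m$ be least such that
$P_\beta(y_1,\dots,y_m,Y_{m+1},\dots,Y_8)$ is the zero polynomial. For some
monomial in $Y_{m+1},\dots,Y_8$, its coefficient in
$P_\beta(y_1,\dots,y_{m-1},Y_m,\dots,Y_8)$ is a nonzero polynomial in $Y_m$
with root $y_m$. Consider the primes
\[
 p\asymp N^\eps Q^2H/N
\]
in a dyadic range. For all but $O(1)$ of them, the tuple is $p$-integral and
this polynomial is nonzero modulo $p$. So we can fix $p$, $m$ and the
monomial, and keep $\gtrsim Q^9$ tuples. Among these, $\beta$ and the
residues $y_i\bmod p$ for $i\ne m$ determine $y_m\bmod p$ up to $O(1)$
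choices.

Call a tuple with $\xi_m$ deleted a \emph{stem}. There are $\gtrsim Q^8$
stems with $\gtrsim Q$ extensions each. Sorting them by
$(\beta_i,y_i\bmod p)_{i\ne m}$ gives a class $\cC$ with
\begin{equation}\label{eq:class}
 |\cC|\gtrsim Q^8/(Hp)^7 .
\end{equation}
A stem in $\cC$ is determined by $\xi_0$, because $4Q^2<N$. The extensions of
stems in $\cC$ take $\lesssim H$ values of $(\beta_m,y_m\bmod p)$. So the
number of pairs of extensions with equal values is
\begin{equation}\label{eq:collisions}
 \gtrsim|\cC|^2Q^2/H .
\end{equation}

We now bound this number from above. Fix two stems, and put
$\rho_0=\xi_0-\xi_0'$. The difference $\rho=\xi_m-\xi_m'$ must satisfy
$|\rho-\rho_0|<1/N$ and $\rho\equiv\rho_0\pmod p$. Let $\rho^*$ be a rational
of least denominator with these properties. Two such rationals with
denominators at most $Y$ differ by at least $p/Y^2$. So, apart from $\rho^*$,
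there are $O(Y^2/(Np))$ of them with denominator in $(Y/2,Y]$. We sum over
dyadic $Y\ll Q^2$ using Lemma \ref{lem:count}(iii). The $\rho\ne\rho^*$
contribute
\[
 \lesssim Q^4/(Np)\ll N^{-\eps}Q^2/H .
\]
The same bound holds for $r(\rho^*)$ if $\den\rho^*>U=(N^\eps H/Q)^{10/3}$.
Summed over the pairs of stems, all this is negligible compared with
\eqref{eq:collisions}.

If $\den\rho^*\le U$, then $\rho^*=\rho_0$, since $4Q^2U<N$. By Lemma
\ref{lem:count}(ii) and (iii), these terms total $\lesssim|\cC|QU^{7/10}$.
Comparing with \eqref{eq:collisions} and using \eqref{eq:class}, we get
\[
 \frac{N^{7-7\eps}}{H^{20}}\Big(\frac HQ\Big)^5
 \lesssim\frac{|\cC|Q}H\lesssim\Big(\frac{N^\eps H}Q\Big)^{7/3}.
\]
Thus $N^{7-10\eps}\lesssim H^{20}$. For small $\eps$ this contradicts
$1-\alpha<7/20$.
\end{proof}

\section{Small Fourier coefficients}\label{sec:flat}

\begin{proposition}\label{prop:flat}
It is impossible that $\sigma+t\ge\alpha$.
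\end{proposition}

The proof takes up this section. Suppose that $\sigma+t\ge\alpha$, and put
\[
 J=\frac QT,\qquad R=\frac{Q^2}{|A|},\qquad\Delta=\frac N{Q|A|},\qquad
 L=N^{2\eps}JR\Delta^5 .
\]
Then $1\lesssim J\lesssim R$ and $\Delta\gtrsim1$. We have
$Q/(R^7\Delta^{13})=|A|^{20}/N^{13}$, so we can fix $\eps>0$ small enough
that
\begin{equation}\label{eq:room}
 Q\ge N^{10\eps}R^7\Delta^{13}.
\end{equation}
Since $N/Q^2=\Delta Q/R$, this implies $L^2Q^2\le N$ and $LQ\le|A|$.

Each denominator in $\cF$ has $O(1)$ prime factors in $(L,2L]$. Selecting
each of these primes with probability $1/2$, we find a set $\cL$ of
$\approx L$ of them such that $\gg|\Gamma|$ members of $\Gamma$ have no prime
of $\cL$ in their denominator. Delete from $\Gamma$ and $\cF$ all fractions
with such a prime in their denominator. Multiplication by each
$\lambda\in\cL$ now permutes $\cF$. Apply Lemma \ref{lem:F} and rename $A'$
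as $A$; this changes $|A|$ by a factor $N^{o(1)}$. Then
\[
 \Re F\ge1\text{ on }A,\qquad\|u\|_\infty^2\lesssim J/Q^3,\qquad
 \|u\|_2^2\lesssim1/Q .
\]

\subsection{Restriction to progressions}

From now on $i$ and $j$ range over pairs $(\lambda,b)$ with $\lambda\in\cL$
and $0\le b<\lambda$. For $i=(\lambda,b)$ put $g_i(m)=g(b+\lambda m)$ and
$A_i=\{m:b+\lambda m\in A\}$. Then
$F_i(m)=\sum_{\xi\in\cF}u_i(\xi)e(m\xi)$, where
$u_i(\lambda\xi)=u(\xi)e(b\xi)$. Put $N_1=N/L$ and $M=\Delta|A|/L$. The large
sieve gives
\begin{equation}\label{eq:Ai}
 |A_i|\le\sum_{|m|\le3N_1}|F_i(m)|^2\lesssim N_1/Q\approx M .
\end{equation}
Define the correlations
\[
 [g,g']_{ij}(h)=\sum_mg_i(m)\overline{g'_j(m-h)},\qquad
 \mathcal E(g,g')=\sum_{i,j,h}|[g,g']_{ij}(h)|^2 .
\]

\begin{lemma}\label{lem:energy}
If $g$ and $g'$ are supported in $[-2N,2N]$, then
\[
 \mathcal E(g,g)\lesssim L^2\|g\|_2^4+L\|\widehat g\|_\infty^2\|g\|_2^2,
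 \qquad
 \mathcal E(g,g')\ll L^2\|\widehat g\|_\infty^2\|g'\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\Omega_g=\sum_i|\widehat{g_i}|^2$, so that
$\mathcal E(g,g')=\int_\T\Omega_g\Omega_{g'}$. Orthogonality gives
\[
 \Omega_g(\theta)=\sum_{\lambda\in\cL}\frac1\lambda\sum_{y\bmod\lambda}
 \Big|\widehat g\Big(\frac{\theta+y}\lambda\Big)\Big|^2,
\]
which proves the second bound. The $d$th Fourier coefficient of $\Omega_g$ is
$\sum_\lambda a(\lambda d)$, where $a$ is the autocorrelation of $g$. The
term $d=0$ contributes $|\cL|^2\|g\|_2^4$ to $\int\Omega_g^2$. A nonzero
integer of size at most $4N$ has $O(1)$ factors in $\cL$. So by
Cauchy--Schwarz the other terms contribute
$O(L\|a\|_2^2)=O(L\|\widehat g\|_4^4)$.
\end{proof}

\subsection{Two Fourier decompositions}

\begin{lemma}\label{lem:mixing}
Let $G(n)=\sum_\zeta v(\zeta)e(n\zeta)$, where the $\zeta$ are separated by
$\gg1/N$. Then
\[
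 |\widehat{WFG}(\theta)|\le\|u\|_\infty\big(O(Q^2\|v\|_1)+E(\theta)\big),
 \qquad\|E\|_2\lesssim Q\sqrt N\|v\|_2 .
\]
\end{lemma}

\begin{proof}
Since $\widehat W\ge0$, we get an upper bound on replacing $v$ by $|v|$ and
$F$ by $\|u\|_\infty\cK$. The term $n=0$ gives the first term. Parseval's
identity and the large sieve bound the rest.
\end{proof}

\begin{lemma}[A majorant]\label{lem:nu}
There are $\nu,\nu'$ supported in $[-2N,2N]$ with $1_A\le\nu+\nu'$,
\[
 \|\nu'\|_2^2\lesssim JN/Q^2,\qquad
 \mathcal E(\nu,\nu)+\mathcal E(\nu,\nu')\lesssim(LQ^2/J)^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:mixing} with $G=\overline F$. Split the Fourier
transform of $W|F|^2$ according to which of the two terms is larger, and
multiply both resulting functions by $W$. This gives
$W^2|F|^2=\nu+\nu'$, with $\|\widehat\nu\|_\infty\lesssim Q$ and
$\|\nu'\|_2^2\lesssim JN/Q^2$. Since $QT\gtrsim|A|\ge\sqrt N$, the fourth
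moment in Lemma \ref{lem:moment} gives $\|\nu\|_2^2\lesssim Q^2/J$. Now apply
Lemma \ref{lem:energy}, using $L\ge J$ and $J^3N\le Q^4$. The last inequality
follows from \eqref{eq:room}.
\end{proof}

Put $k(d)=Q^{-1}\sum_{\xi\in\cF}e(d\xi)$. The bound for Ramanujan sums gives
$k(0)\ll Q$, and $k(d)\lesssim1$ for $0<|d|\le N$. Define
$G_i(m)=\sum_{m'\in A_i}k(m-m')$. By \eqref{eq:Ai}, we have
$G_i(m)\lesssim M$ for $|m|\le3N_1$.

\begin{lemma}[A test function]\label{lem:phi}
There is $\phi$ supported in $[-2N,2N]$ with
\[
 \|\phi\|_2^2\ll|A|,\qquad\mathcal E(\phi,\phi)\lesssim L^2|A|^2,\qquad
 \Big|\sum_i\sum_m\phi_i(m)F_i(m)G_i(m)\Big|\gtrsim|A|^2 .
\]
\end{lemma}

\begin{proof}
We have $k(\lambda d)=k(d)$. So the last sum equals $\sum_n\phi FG$, where
\[
 G(n)=\sum_{\lambda\in\cL}\sum_{\substack{a\in A\\\lambda\mid n-a}}k(n-a)
 =\sum_{\lambda\in\cL}\frac1{\lambda Q}\sum_{y\bmod\lambda}\sum_{\xi\in\cF}
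 \widehat{1_A}\Big(\xi+\frac y\lambda\Big)
 e\Big(n\Big(\xi+\frac y\lambda\Big)\Big).
\]
The terms with $y=0$ give $O(Q^2)$ frequencies with weights $O(1/Q)$. The
others give $O(L^2Q^2)$ distinct frequencies with weights $O(1/(LQ))$. All
are separated by $\gg1/N$. So by the large sieve the coefficients $v$ of $G$
satisfy
\[
 \|v\|_1\ll\sqrt{N|A|},\qquad\|v\|_2\ll\sqrt{N|A|}/Q .
\]
Since $\Re F_i\ge1$ on $A_i$, Cauchy--Schwarz gives
$|A_i|^2\le\|u\|_2^2\sum_{\xi\in\cF}|\widehat{1_{A_i}}(\xi)|^2$. Hence
\[
 \sum_{n\in A}G(n)=\frac1Q\sum_i\sum_{\xi\in\cF}|\widehat{1_{A_i}}(\xi)|^2
 \gtrsim\sum_i|A_i|^2\gtrsim|A|^2 .
\]

Put $\psi=1_A/(WF)$, so that $|\psi|\le1_A$ and $\sum\psi WFG\gtrsim|A|^2$.
Write $\psi=\psi'+\psi''$, where $\widehat{\psi''}$ is $\widehat\psi$
restricted to the set on which $|\widehat\psi|^2>L|A|$. Then
$\|\widehat{\psi''}\|_1\le\sqrt{|A|/L}$ and
$\|\widehat{\psi''}\|_2\le\sqrt{|A|}$. Lemma \ref{lem:mixing} gives
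\[
 \sum_n\psi''WFG\lesssim\sqrt{\frac J{Q^3}}
 \Big(Q^2|A|\sqrt{\frac NL}+N|A|\Big)
 \approx\Big(\sqrt{\frac{JR\Delta}L}+\Delta\sqrt{\frac JQ}\Big)|A|^2
 \lesssim N^{-\eps}|A|^2 .
\]
So we may take $\phi=W\psi'$. It satisfies
$\|\widehat\phi\|_\infty^2\ll L|A|$, and Lemma \ref{lem:energy} bounds
$\mathcal E(\phi,\phi)$.
\end{proof}

\subsection{Comparing the progressions}

Put
\[
 C_{ij}(h)=Q\sum_{\xi\in\cF}u_i(\xi)\overline{u_j(\xi)}e(h\xi),\qquad
 I_{ij}(h)=|A_i\cap(A_j+h)|.
\]
The coefficients of $C_{ij}$ have squared $\ell^2$ norm $\lesssim J/Q^2$.
Call $(i,j,h)$ a \emph{peak} if $|h|\le N$ and $|C_{ij}(h)|^2>N^\eps J/Q$.
Put $K=N^\eps J\Delta^3$. Call $i$ \emph{good} if the sum of $|C_{ij}(h)|^2$
over the peaks $(i,j,h)$ is at most $K$.

\begin{lemma}\label{lem:triple}
We have
\[
 \mathcal T:=\sum_{i,j\ \mathrm{good}}\ \sum_h
 |C_{ij}(h)|\,|[\phi,\phi]_{ij}(h)|\,I_{ij}(h)
 \gtrsim\mathcal T_0:=\frac{L|A|^2}{R\Delta}.
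\]
\end{lemma}

\begin{proof}
For $i=(\lambda,b)$ and $j=(\lambda',b')$, replacing $\xi$ by
$\lambda\lambda'\xi$ gives
\[
 C_{ij}(h)=Q\sum_{\xi\in\cF}u(\lambda'\xi)\overline{u(\lambda\xi)}e(z\xi),
 \qquad z=\lambda'b-\lambda b'+\lambda\lambda'h .
\]
Fix $\lambda,\lambda'$, and apply \eqref{eq:HMdual} to the set $E$ of values
$z$ arising from peaks. The term involving $|E|$ is absorbed by the
definition of a peak, so the sum of $|C|^2$ over $E$ is $\lesssim J$. The map
$(b,b',h)\mapsto z$ is injective if $\lambda\ne\lambda'$, and at most
$\lambda$-to-one otherwise. So the sum of $|C|^2$ over all peaks is
$\lesssim L^2J$, and $\lesssim N^{-\eps}L^2\Delta^{-3}$ indices are not good.

We have $\sum_i\|\phi_i\|_2^2\ll L|A|$. By \eqref{eq:Ai} and the bound for
$G_i$, the indices that are not good contribute
\[
 \lesssim(L|A|)^{1/2}(N^{-\eps}L^2\Delta^{-3})^{1/2}M^{3/2}=N^{-\eps/2}|A|^2
\]
to the sum in Lemma \ref{lem:phi}. Therefore
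\[
 |A|^2\lesssim\Big|\sum_{\xi\in\cF}\sum_{|d|\le6N_1}k(d)
 \sum_{i\ \mathrm{good}}\sum_m\phi_i(m)u_i(\xi)e(m\xi)1_{A_i}(m-d)\Big|.
\]
Apply Cauchy--Schwarz in $(\xi,d)$, noting that
$\sum_{\xi,d}|k(d)|^2\lesssim Q^2N_1$, and expand the square. With $h=m-m'$,
the sum over $\xi$ gives $C_{ij}(h)/Q$, and the sum over $d$ gives
$I_{ij}(h)$. Thus $|A|^4\lesssim QN_1\mathcal T$. Finally,
$QN_1\approx R\Delta|A|^2/L$.
\end{proof}

\begin{lemma}\label{lem:peaks}
The peaks contribute $\lesssim N^{-\eps}\mathcal T_0$ to $\mathcal T$.
\end{lemma}

\begin{proof}
Fix a good $i$. Let $\cY$ be the set of $y=(j,h)$ such that $j$ is good,
$|h|\le6N_1$, and $(i,j,h)$ is a peak. Put $z_y=|C_{ij}(h)|$. Then
$\sum z_y^2\le K$ and $|\cY|\le KQ/(N^\eps J)$.

In $\mathbb C^{\cF}$, let $v_y=(u_j(\xi)e(-h\xi))_\xi$ and
$e_m=(e(-m\xi))_\xi$. Put $Z=\sum_yz_yv_yv_y^*$ and
$H=\sum_{m\in A_i}e_me_m^*$. Since $|F_j|\ge1$ on $A_j$,
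\[
 \sum_{y\in\cY}z_yI_{ij}(h)\le\sum_{y\in\cY}z_y\sum_{m\in A_i}|F_j(m-h)|^2
 =\tr(ZH).
\]
The nonzero eigenvalues of $H$ are those of the Gram matrix of the $e_m$.
That matrix has diagonal entries $|\cF|$ and other entries $\lesssim Q$. So
the positive part of $H-|\cF|\,\mathrm{Id}$ has Hilbert--Schmidt norm
$\lesssim QM$, and
\[
 \tr(ZH)\lesssim Q^2\tr Z+QM\|Z\|_{\mathrm{HS}}.
\]

We have $\tr Z\lesssim Q^{-1}(K|\cY|)^{1/2}\le K/\sqrt{QJ}$. Next,
$Q\langle v_y,v_{y'}\rangle=C_{jj'}(h'-h)$. Since $j$ is good, for each $y$
we have
\[
 \sum_{y'\in\cY}|C_{jj'}(h'-h)|^2\le K+|\cY|N^\eps J/Q\le2K .
\]
Hence
$\|Z\|_{\mathrm{HS}}^2=\sum z_yz_{y'}|\langle v_y,v_{y'}\rangle|^2\le2K^2/Q^2$.
It follows that
\[
 \sum_{y\in\cY}z_yI_{ij}(h)\lesssim K(Q^{3/2}J^{-1/2}+M)\lesssim KM .
\]
The last step holds by \eqref{eq:room}, because
$Q^3/(JM^2)\approx N^{4\eps}JR^4\Delta^8/Q$.

Finally, $|[\phi,\phi]_{ij}(h)|\le\frac12(\|\phi_i\|_2^2+\|\phi_j\|_2^2)$,
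and $|C|$ and $I$ are unchanged by $(i,j,h)\mapsto(j,i,-h)$. So the peaks
contribute $\lesssim L|A|KM=N^\eps J\Delta^4|A|^2=N^{-\eps}\mathcal T_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
In the terms of $\mathcal T$ that are not peaks, use
$I_{ij}\le[\nu+\nu',\nu+\nu']_{ij}$ and expand. By Cauchy--Schwarz and Lemmas
\ref{lem:nu} and \ref{lem:phi}, the three correlations involving $\nu$
contribute
\[
 \lesssim\Big(\frac{N^\eps J}Q\Big)^{1/2}L|A|\,\frac{LQ^2}J
 \approx\Big(\frac{N^{5\eps}JR^6\Delta^{12}}Q\Big)^{1/2}\mathcal T_0 .
\]
For the fourth, use $|[\nu',\nu']_{ij}(h)|\le\|\nu'_i\|_2\|\nu'_j\|_2$. The
large sieve gives $\sum_{|h|\le6N_1}|C_{ij}(h)|^2\lesssim N_1J/Q^2$. By
Cauchy--Schwarz in $h$ and then in $(i,j)$, the contribution is
\[
 \lesssim\frac{\sqrt{N_1J}}Q\,\mathcal E(\phi,\phi)^{1/2}\sum_i\|\nu_i'\|_2^2
 \lesssim\frac{\sqrt{N_1J}}Q\,L|A|\,\frac{LJN}{Q^2}
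 \approx\Big(\frac{N^{2\eps}J^4R^2\Delta^{10}}Q\Big)^{1/2}\mathcal T_0 .
\]
Both bounds are $\lesssim N^{-\eps}\mathcal T_0$, by $J\lesssim R$ and
\eqref{eq:room}. With Lemma \ref{lem:peaks} this gives
$\mathcal T\lesssim N^{-\eps}\mathcal T_0$, contradicting Lemma
\ref{lem:triple}.
\end{proof}

\section{Finishing the argument}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
If the theorem fails, Section \ref{sec:moments} produces exponents $\sigma,t$
with $t=0$ or $\sigma+t\ge\alpha$. Propositions \ref{prop:smallQ} and
\ref{prop:det} exclude the first case, and Proposition \ref{prop:flat}
excludes the second.
\end{proof}

By Section \ref{sec:small}, this completes the proof of Theorem
\ref{thm:main}.

\appendix
\section{The van der Corput constant}

For the upper bound we average over square dilates, as in \cite{FL}. Put
$\gamma(a/q)=q^{-2}\sum_{x,y\bmod q}e(a(x^2+y^2)/q)$ and
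$C_q(a)=q^{-1}\sum_{v\bmod q}\gamma(v^2a/q)$. We use the following result of
Fan and Lott \cite[Corollary 4.4]{FL}: if $(a,q)=1$, then
$|\arg C_q(a)|<\pi/4$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:vdc}]
Let $r_2(n)$ count representations as a sum of two squares, and put
$\Theta(\vartheta,Y)=\sum_{n\ge1}r_2(n)e^{-n/Y}e(n\vartheta)$. For a reduced
fraction $b/k$, put
\[
 z=Y^{-1}-2\pi i(\vartheta-b/k),\qquad
 J=\min\big(\sqrt Y/k,\ 1/(\sqrt Y|k\vartheta-b|)\big).
\]
Poisson summation gives
\[
 \sum_{x\in\Z}e(bx^2/k)e^{-zx^2}
 =\frac1k\sqrt{\frac\pi z}\sum_{h\in\Z}G_he^{-\pi^2h^2/(k^2z)},
 \qquad G_h=\sum_{x\bmod k}e\Big(\frac{bx^2+hx}k\Big),
\]
where $|G_h|\le\sqrt{2k}$. The number $y=\Re(1/(k^2z))$ satisfies
$1/(k|z|)=\sqrt{Yy}$, and $y\gg1$ if $J\ge1$. Squaring therefore gives
\begin{equation}\label{eq:theta}
 \Theta(\vartheta,Y)=\pi\gamma(b/k)/z+O(\sqrt Y)\qquad(J\ge1).
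\end{equation}
For every $b/k$ the main term is $O(J\sqrt Y)$. If $Y\ge1$, some $b/k$ has
$J\ge1$, by Dirichlet's theorem. If $Y<1$, then
$\Theta(\vartheta,Y)\ll\sqrt Y$.

Let $V=N^{1/5}$ and fix $\theta$. Call $a/q$ \emph{major} if $q\le V^2$ and
$|q\theta-a|\le V^2/N$. There is at most one such fraction. We claim that,
for $1/2\le X\le N$,
\begin{equation}\label{eq:dilates}
 \frac1V\sum_{v\le V}v^2\Theta(v^2\theta,X/v^2)
 =\frac{\pi C_q(a)}{X^{-1}-2\pi i(\theta-a/q)}
 +O\Big(N^{o(1)}\frac{\sqrt{XN}}V\Big),
\end{equation}
where the main term is absent if there is no major fraction.

First take the $v$ for which $b/k=v^2a/q$ has $J\ge1$, with $a/q$ major, and
apply \eqref{eq:theta}. Adding the corresponding main terms for the other $v$
costs $O(V\sqrt X)$. The value $\gamma(v^2a/q)$ depends only on $(v,q)$. So
by M\"obius inversion
$V^{-1}\sum_{v\le V}\gamma(v^2a/q)=C_q(a)+O(\tau(q)^2/V)$. This produces the
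main term.

For each remaining $v\le\sqrt X$, choose $b/k$ with $J\ge1$. Consider the $v$
with $J_0\le J<2J_0$. The integer points $(kv^2,b)$ lie in the parallelogram
\[
 |m|\le V\sqrt X/J_0,\qquad|m\theta-b|\le V/(J_0\sqrt X).
\]
If two of them are linearly independent, the parallelogram contains
$O(V^2/J_0^2)$ integer points. These $v$ then contribute
\[
 \lesssim J_0\sqrt X\min(V,V^2/J_0^2)\le V^{3/2}\sqrt X=\sqrt{XN}/V .
\]
Otherwise all the $b/(kv^2)$ equal one reduced fraction $a'/q'$, which is not
major. Then $k=q'/(q',v^2)$, and $\sum_{v\le V}(q',v^2)\le\tau(q')V\sqrt{q'}$.
So these $v$ contribute
\[
 \lesssim q'^{-1/2}\min(X,|\theta-a'/q'|^{-1})\le\sqrt{XN}/V .
\]
This proves \eqref{eq:dilates}.

Now set $X^{-1}=N^{-1}+t$, and integrate \eqref{eq:dilates} against
$t^{-1/2}\,dt$ over $(0,1)$. We get weights $w(n)\ge0$, supported on $S$,
with
\[
 \sum_nw(n)e(n\theta)
 =\pi^2C_q(a)\big(N^{-1}-2\pi i(\theta-a/q)\big)^{-1/2}+O(N^{1/2+o(1)}/V).
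\]
As in \cite{FL}, both factors in the main term have argument at most $\pi/4$
in absolute value, so its real part is nonnegative. Taking $\theta=0$ shows
that $\sum w(n)\asymp\sqrt N$. The terms with $n>N(\log N)^2$ are negligible.
Removing them and normalizing gives
$\delta(\lfloor N(\log N)^2\rfloor)\lesssim N^{-1/5}$. Since $\delta$ is
nonincreasing, the upper bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:vdc}]
Put $M=N^{1/5}$ and $Y=M^2$. We may assume that $\delta=\delta(N)\le1/(4Y)$.
For optimal coefficients let $P(\theta)=\delta+\Re\sum c_de(d\theta)$. Then
$0\le P\le2$ and $\int P=\delta$. Let $p$ range over the primes
$p\equiv3\pmod4$ in $(Y,2Y]$. A multiple of $p$ in $S$ is a multiple of
$p^2$, so
\[
 \frac1p\le\frac1p\sum_{a\bmod p}P(a/p)=\delta+\sum_{p^2\mid d}c_d .
\]
Hence $\sum_p\sum_{m\le M}c_{p^2m}\gg1/\log N$. The function
$\sum_m(\frac{\sin(m/M)}{m/M})^2e(m\vartheta)$ is
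$O(M1_{\|\vartheta\|\le1/M})$, by Poisson summation. Its coefficients are
nonnegative, and are $\gg1$ for $|m|\le M$. Integrating it against $P$ with
$\vartheta=p^2\theta$ gives
\[
 \frac1{\log N}\ll M\int_\T P(\theta)\mathcal R(\theta)\,d\theta,\qquad
 \mathcal R(\theta)=\#\{p:\|p^2\theta\|\le1/M\}.
\]
The range $\|\theta\|\le1/N$ contributes $O(1/Y)$. So it suffices to show
that $\mathcal R(\theta)\lesssim M$ for all other $\theta$, since then
$\delta M^2\gtrsim1$.

Write $\theta=a/q+\beta$ with $(a,q)=1$, $q\le MY$ and $|\beta|\le1/(qMY)$.
If $q>Y$, then Weyl differencing gives
\[
 \sum_{m\le M}\Big|\sum_{v\le2Y}e(mv^2\theta)\Big|^2
 \lesssim MY+\sum_{n\le4MY}\min(Y,\|n\theta\|^{-1})
 \lesssim MY+\frac{MY^2}q+q\ll MY .
\]
Majorizing by a Fej\'er kernel and applying Cauchy--Schwarz gives
$\mathcal R(\theta)\lesssim Y/M+\sqrt Y\ll M$.

If $q\le Y$, put $U=1+N|\beta|$, so that $qU\le2Y$. Each counted $p$
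satisfies $p^2a\equiv h\pmod q$ and $|h/q+p^2\beta|\le1/M$ for some integer
$h\ll qU/M$. Here $h\ne0$, since $h=0$ would force $q=1$ and
$\|\theta\|\le1/N$. For each $h$, the prime $p$ lies in $\lesssim1$ classes
modulo $q$ and in an interval of length $O(Y/U)$. Thus
$\mathcal R(\theta)\lesssim(qU/M)\cdot Y/(qU)=M$.
\end{proof}

\end{document}
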